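\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Complex of Unit Interval Positroids]{Cut Dyck Paths and the Complex \\ of Unit Interval Positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chavez and Gotti proved that the decorated permutations of unit interval positroids are the $2n$-cycles encoding Dyck paths, and they asked for a description of the poset of all cells in the closures of the corresponding positroid cells. We solve this problem by extending their characterization from the top dimension to every dimension. The cells correspond to subwords of Dyck words cut at some of their peaks and valleys, and the pieces are the cycles of the decorated permutation. We determine the closure order, count the cells of each dimension, and prove that they form a shellable and contractible complex. The results hold for lattice paths with an arbitrary boundary, including rational Dyck paths. We also characterize and count the decorated permutations induced by all totally nonnegative binary matrices, and we show that a poset induces a matroid isomorphic to a positroid exactly when it is $({\bf 2}+{\bf 2})$-free.
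\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{unit interval order} is a poset whose elements can be drawn as intervals of length one, an element being smaller than another when its interval lies entirely to the left. Skandera and Reed \cite{SR} showed that, for a suitable labeling, the antiadjacency matrix of such a poset is a \emph{Dyck matrix}: its zeros form a Young diagram in the upper-right corner, strictly above the diagonal, and its other entries are ones. Dyck matrices are totally nonnegative. A construction of Postnikov \cite{Po} therefore turns a unit interval order on $[n]$ into a rank $n$ positroid on $[2n]$, called a \emph{unit interval positroid}.

The main theorem of Chavez and Gotti \cite{CG} identifies the decorated permutations of these positroids. Call the letters $1,\dots,n$ \emph{low} and the letters $n+1,\dots,2n$ \emph{high}. The permutations in question are the $2n$-cycles which, read from $1$, list the low letters increasingly and the high letters decreasingly, and never show more high letters than low ones. Gotti \cite{Go} later extended this to rational Dyck paths.

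Each unit interval positroid indexes a cell of dimension $2n-1$ in the totally nonnegative Grassmannian. Let $K_n$ be the union of the closures of these cells. The theorem of Chavez and Gotti describes the maximal cells of $K_n$, and \cite[Problem~7.3]{CG} asks for the poset of all its cells. Our main result extends their theorem to all of $K_n$. Call a fixed point of a decorated permutation \emph{idle} if it is low and counterclockwise (a coloop), or high and clockwise (a loop).

\begin{maintheorem*}
A decorated permutation of $[2n]$ indexes a cell of $K_n$ if and only if its cycles, other than the idle fixed points, can be written as $(v_1)\cdots(v_k)$, with $k\ge 0$, so that the word $v=v_1\cdots v_k$ satisfies the following conditions:
\begin{enumerate}
\item the low letters of $v$ increase and the high letters of $v$ decrease;
\item if a high letter $j$ precedes a low letter $i$ in $v$, then $i+j>2n+1$;
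\item if $k\ge1$, then $v$ begins with a low letter and ends with a high letter, and for $1\le s<k$ exactly one of the last letter of $v_s$ and the first letter of $v_{s+1}$ is low.
\end{enumerate}
This expression is unique, and the cell has dimension $|v|-k$. The number of $r$-dimensional cells of $K_n$ is the coefficient of $t^r$ in
\[
1+\sum_{p=1}^n\sum_{q=1}^n\left[\binom{p+q-2}{p-1}-\binom{p+q-2}{n+1}\right](1+t)^{p+q-1}.
\]
\end{maintheorem*}

The case $k=1$, $|v|=2n$ is the theorem of Chavez and Gotti, which our proof does not use, and their Catalan number is the leading coefficient of the polynomial above. To describe how the cells fit together, write the expression as $v_1|\cdots|v_k$. Call a bar a \emph{peak bar} if it follows a low letter, and a \emph{valley bar} otherwise.

\begin{theorem}\label{thm:intro}
The cell of $c=v_1|\cdots|v_k$ lies in the closure of the cell of $c'=v'_1|\cdots|v'_l$ if and only if $v$ is a subword of $v'$ and, when the letters outside $v$ are erased from $c'$, every peak bar lands on a peak bar of $c$ and every valley bar lands on a valley bar of $c$ or at an end of $v$. Moreover, $K_n$ is a shellable and contractible regular CW complex.
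\end{theorem}

\begin{example}
The cycle $(1\ 2\ 10\ 3\ 9\ 4\ 8\ 7\ 5\ 6)$ represents a unit interval positroid. Erasing $2$ and $8$, and then cutting at one peak and one valley, we get $1\ 10\ 3\,|\,9\ 4\ 7\,|\,5\ 6$. Hence the closure of its cell contains the $5$-dimensional cell with decorated permutation $(1\ 10\ 3)(9\ 4\ 7)(5\ 6)(\overline{2})(\underline{8})$.
\end{example}

We prove these results for the paths lying on one side of any fixed boundary path, so that the positroids of \cite{Go} are covered as well. We also extend the theorem of \cite{CG} in a second direction, replacing Dyck matrices by all totally nonnegative matrices with entries in $\{0,1\}$ (Theorem~\ref{thm:binary}). The $2n$-cycles that arise are then counted by the central trinomial coefficients $1,3,19,141,\dots$.

Several ingredients come from earlier work. After relabeling, a single unit interval positroid is the lattice path matroid of a border strip, also called a snake. Knauer, Mart\'inez-Sandoval, and Ram\'irez Alfons\'in \cite[Theorem~4.7]{KMR} identified snake polytopes with order polytopes of fences, and An, Jung, and Kim \cite{AJK} described their faces; see also \cite{GLL}. Lemma~\ref{lem:faces} recasts these facts in our coordinates. The relabeling depends on the path, so they do not tell us which faces of different polytopes give the same cell, and this is what we need to determine. Our shelling is in the spirit of those known for complexes of injective words \cite{JW,EHH}. The pattern condition in Theorem~\ref{thm:binary} was found for plabic trees by Parisi, Sherman-Bennett, and Williams \cite[Proposition~12.4]{PSW}; see \cite{MW} for forests and \cite{QR} for graphic positroids. Brualdi and Kirkland \cite{BK} characterized totally nonnegative binary matrices by forbidden submatrices. What Theorem~\ref{thm:binary} adds is the bijection between these matrices and permutations, together with the enumeration.

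Section~\ref{sec:background} collects notation and tools. In Section~\ref{sec:one} we find the cells in the closure of a single maximal cell. In Section~\ref{sec:all} we glue these closures and prove the Main Theorem, and Section~\ref{sec:topology} treats the topology. Sections~\ref{sec:binary} and~\ref{sec:posets} concern arbitrary binary matrices and arbitrary posets, respectively.

\section{Background and Notation}\label{sec:background}

Fix positive integers $d$ and $m$, and set $N=d+m$. From now on the letters $1,\dots,d$ are \emph{low} and the letters $d+1,\dots,N$ are \emph{high}. We name the rows of a $d\times m$ matrix $A$ by the low letters from bottom to top, and its columns by the high letters from left to right. Let $\psi(A)=(I_d\mid A')$, where the $i$-th row of $A'$ is $(-1)^{d-i}$ times the row of $A$ named $i$, and let $M(A)$ be the matroid on $[N]$ represented by $\psi(A)$.

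By \cite[Lemma~3.9]{Po}, for each $d$-subset $B$ of $[N]$ the maximal minor $\Delta_B(\psi(A))$ equals the minor of $A$ with rows named by $[d]\setminus B$ and columns named by $B\setminus[d]$. So if $A$ is \emph{totally nonnegative}, meaning that all its minors are nonnegative, then $M(A)$ is a \emph{positroid}, meaning that it is represented by a full-rank real matrix with nonnegative maximal minors. Up to order-preserving relabeling, removing a column of $A$ deletes the corresponding element of $M(A)$, and removing a row contracts it.

Let $M$ be a matroid on a set $E\subseteq[N]$, ordered cyclically. Its \emph{decorated permutation} $\pi_M$ fixes each loop $j$, marked $\underline j$, and each coloop $j$, marked $\overline j$. For any other $j$, scan $E$ backwards from the predecessor of $j$, and stop as soon as the scanned elements span $j$; the last element scanned is $\pi_M(j)$. This agrees with the convention of \cite{CG}. A \emph{weak excedance} is an element $j$ with $\pi_M(j)>j$ or $\pi_M(j)=\overline j$. We use the following standard facts; see \cite[Sections~16 and~17]{Po}, \cite[Proposition~3.5]{ARW}, and \cite[Section~2]{Qu}.
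\begin{itemize}
\item The map $M\mapsto\pi_M$ is a bijection from positroids on $E$ to decorated permutations of $E$. The weak excedances form the lexicographically first basis. Minors of positroids are positroids.
\item Matroid duality inverts $\pi_M$ and exchanges the two marks. The decorated permutation of a direct sum is the union of those of the summands.
\item The points of the totally nonnegative Grassmannian having a given matroid form a \emph{positroid cell}. The closure of a cell is a union of cells, and the resulting order is the cyclic Bruhat order.
\end{itemize}

\begin{lemma}\label{lem:twins}
Let $f\ne e$ be the cyclic successor of $e$ in $E$, and let $x\in\{e,f\}$.
\begin{enumerate}
\item The set $\{e,f\}$ is a circuit if and only if $\pi_M(f)=e$. In this case the permutation $\pi_{M\setminus x}$ is obtained by erasing $x$ from its cycle in $\pi_M$.
\item The set $\{e,f\}$ is a cocircuit if and only if $\pi_M(e)=f$. In this case the permutation $\pi_{M/x}$ is obtained by erasing $x$ from its cycle in $\pi_M$.
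\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence in (1) is immediate from the definition. Let $\{e,f\}$ be a circuit. For $j\notin\{e,f\}$, the backward scan meets $e$ right after $f$, so $e$ adds nothing to the span. Thus $\pi_{M\setminus e}(j)=\pi_M(j)$, and bijectivity forces $\pi_{M\setminus e}(f)=\pi_M(e)$. This settles the case $x=e$. Renaming $f$ as $e$ preserves the cyclic order and turns $M\setminus e$ into $M\setminus f$, which settles the case $x=f$. Part (2) is dual.
\end{proof}

\begin{definition}
The empty matroid is \emph{reducible}. A nonempty matroid $M$ is \emph{reducible} if it has an element $x$ such that one of the following holds:
\begin{itemize}
\item $x$ is a loop or a coloop, and $M\setminus x$ is reducible;
\item $x$ forms a circuit with a cyclic neighbor, and $M\setminus x$ is reducible;
\item $x$ forms a cocircuit with a cyclic neighbor, and $M/x$ is reducible.
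\end{itemize}
\end{definition}

\begin{lemma}\label{lem:torus}
If a subspace $V\subseteq\mathbb R^E$ has a reducible matroid, then there are positive numbers $\gamma$ and $t_e$, for $e\in E$, such that $|\Delta_B(V)|=\gamma\prod_{e\in B}t_e$ for every basis $B$.
\end{lemma}

\begin{proof}
We use induction on $|E|$. Reducibility is preserved by duality, and the vectors $(|\Delta_B(V)|)_B$ and $(|\Delta_{E\setminus B}(V^\perp)|)_B$ are proportional, so we may replace $V$ by $V^\perp$. Hence we may assume that $x$ is a loop or is parallel to some $y$. Apply the induction hypothesis after deleting column $x$. If $x$ is a loop, set $t_x=1$. If column $x$ is $\lambda$ times column $y$, set $t_x=|\lambda|t_y$.
\end{proof}

We also need the moment map of a toric variety; see \cite[Section~4.2]{Fu} and \cite[Section~8]{So}.

\begin{theorem}\label{thm:moment}
Let $\mathcal A\subset\mathbb Z^N$ be finite, and let $Y$ be the closure in real projective space of $\{[t^a]_{a\in\mathcal A}\mid t\in\mathbb R_{>0}^N\}$. The map $y\mapsto\sum_a y_a a/\sum_a y_a$ is a homeomorphism from $Y$ onto the convex hull of $\mathcal A$. It sends $y$ into the relative interior of a face $F$ if and only if the support of $y$ is $\mathcal A\cap F$.
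\end{theorem}

\section{The Closure of a Single Cell}\label{sec:one}

A \emph{shuffle} is a word of distinct letters of $[N]$ whose low letters increase and whose high letters decrease. The gap between two adjacent letters is a \emph{peak} if they are low and high, in this order, and a \emph{valley} if they are high and low. Subwords need not be consecutive.

A \emph{path word} is a shuffle of all $N$ letters that begins with $1$ and ends with $d+1$. For a path word $w$, let $A_w$ be the binary matrix with a one in the row named $i$ and the column named $j$ exactly when $i$ precedes $j$ in $w$. The map $w\mapsto A_w$ is a bijection onto the binary matrices with no zero row or column whose zeros form a Young diagram in the upper-right corner: the word $w$ lists the steps of the path separating ones from zeros, starting at the lower-right corner.

\begin{lemma}\label{lem:minors}
Let $T\subseteq[N]$ have as many low letters as high letters. The minor of $A_w$ named by $T$ is $1$ if the subword of $w$ on $T$ reads low, high, \dots, low, high, and it is $0$ otherwise.
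\end{lemma}

\begin{proof}
Two adjacent letters of the same type in the subword give two equal rows or columns of the submatrix, and an initial high letter gives a zero column. In the remaining case the submatrix is lower unitriangular.
\end{proof}

Thus $M(A_w)$ is a positroid. We denote its cell by $S_w$.

\begin{definition}
A \emph{cut word} is an expression $c=v_1|\cdots|v_k$, with $k\ge0$ nonempty \emph{pieces}, such that the \emph{underlying word} $v=v_1\cdots v_k$ is a shuffle which is empty or begins low and ends high, and every bar is at a peak or a valley of $v$. We set $\dim c=|v|-k$. The decorated permutation $\pi_c$ of $[N]$ has the cycles $(v_1),\dots,(v_k)$, where pieces of length one are non-idle fixed points, and all letters outside $v$ are idle fixed points. We write $c\preceq c'$ for the relation between cut words described in Theorem~\ref{thm:intro}.
\end{definition}

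Fix a path word $w=w_1\cdots w_N$. Let $Q_w$ be the convex hull of the indicator vectors of the bases of $M(A_w)$. On the hyperplane $x_1+\dots+x_N=d$, define
\[
h_s=|\{r\le s\mid w_r\text{ is low}\}|-(x_{w_1}+\dots+x_{w_s})\qquad(0\le s\le N).
\]
Then $h_0=h_N=0$, and $h_1,\dots,h_{N-1}$ are affine coordinates on this hyperplane.

\begin{lemma}\label{lem:faces}
The polytope $Q_w$ is defined by the inequalities
\begin{equation}\label{eq:fence}
0\le h_s\le1,\qquad h_{s-1}\le h_s\ \text{ if $w_s$ is low},\qquad h_{s-1}\ge h_s\ \text{ if $w_s$ is high}.
\end{equation}
Its nonempty faces $F_c$ are indexed by the cut words $c$ whose underlying word is a subword of $w$. Moreover, $\dim F_c=\dim c$, and $F_c\subseteq F_{c'}$ if and only if $c\preceq c'$.
\end{lemma}

\begin{proof}
At the indicator vector of a $d$-set $B$, the sequence $h$ rises by one at the low letters outside $B$, falls by one at the high letters in $B$, and is otherwise constant. By Lemma~\ref{lem:minors}, the bases therefore correspond exactly to the $0/1$ solutions of \eqref{eq:fence}. These inequalities define an order polytope, which is the convex hull of its $0/1$ points \cite{St}. This proves the first claim.

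Given $h\in Q_w$, let $v$ be the subword of the letters $w_s$ with $h_s\ne h_{s-1}$. The sequence $h$ takes a single value in each gap of $v$, and it vanishes before the first letter of $v$ and after the last. Put a bar in each gap where the value is $0$ or $1$. A gap of value $0$ is a valley, a gap of value $1$ is a peak, and a nonempty $v$ must begin low and end high. So we obtain a cut word $c(h)$. This cut word and the set of inequalities \eqref{eq:fence} that are tight at $h$ determine each other. Hence the nonempty fibers of $h\mapsto c(h)$ are the relative interiors of the faces.

Every cut word on a subword of $w$ occurs. Indeed, give the values $0$ and $1$ to its barred valleys and peaks, give the values $1/3$ and $2/3$ to its unbarred valleys and peaks, and interpolate strictly monotonically. The free parameters on $F_c$ are the values in the unbarred gaps, of which there are $\dim c$. Finally, $F_c\subseteq F_{c'}$ if and only if every inequality tight on $F_{c'}$ is tight on $F_c$, and this says precisely that $c\preceq c'$.
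\end{proof}

The vertices of the face $F_c$ are the bases of a matroid, which we denote by $M_c$.

\begin{lemma}\label{lem:perm}
The decorated permutation of $M_c$ is $\pi_c$. Moreover, $M(A_w)$ is reducible.
\end{lemma}

\begin{proof}
On $F_c$ the sequence $h$ is constant across each letter absent from $c$. So the absent low letters are coloops and the absent high letters are loops. As the values of $h$ at the bars are prescribed, the rest of $M_c$ is the direct sum of one matroid $M[p]$ for each piece $p=p_1\cdots p_r$.

The bases of $M[p]$ correspond to the $0/1$ sequences $g_0,\dots,g_r$ that weakly rise at low letters and weakly fall at high letters, where $g_0=0$ exactly when $p_1$ is low, and $g_r=1$ exactly when $p_r$ is low. The indicator vector of the basis is given by $x_{p_s}=1-g_s+g_{s-1}$ for low $p_s$, and by $x_{p_s}=g_{s-1}-g_s$ for high $p_s$. We use this description for any nonempty shuffle $p$.

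If $r=1$, then a low letter is a loop and a high letter is a coloop, as required. If $r\ge2$, then the monotonicity conditions at $p_1$ and $p_r$ hold automatically, and
\[
x_{p_1}=1-g_1,\qquad x_{p_r}=g_{r-1},
\]
whatever the types of these two letters. We show by induction on $r\ge2$ that $M[p]$ is reducible and has decorated permutation $(p_1\ \cdots\ p_r)$. For $r=2$ the bases are $\{p_1\}$ and $\{p_2\}$, and the claim holds. For $r\ge3$, set $p'=p_2\cdots p_r$. By induction, $p_2$ is neither a loop nor a coloop of $M[p']$. It belongs to a basis of $M[p']$ exactly when $g_2=0$.

Suppose that $p_2$ is low. The possible values $(0,0),(0,1),(1,1)$ of $(g_1,g_2)$ give the values $(1,1),(1,0),(0,1)$ of $(x_{p_1},x_{p_2})$. So $M[p]$ is a series extension of $M[p']$: the set $\{p_1,p_2\}$ is a cocircuit and $M[p]/p_1=M[p']$. Among the letters of $p$, either $p_1<p_2$ are the two smallest, or $p_1$ is the largest and $p_2$ is the smallest. In both cases $p_2$ is the cyclic successor of $p_1$.

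Suppose that $p_2$ is high. The possible values $(1,1),(1,0),(0,0)$ of $(g_1,g_2)$ give the values $(0,0),(0,1),(1,0)$ of $(x_{p_1},x_{p_2})$. So $\{p_1,p_2\}$ is a circuit and $M[p]\setminus p_1=M[p']$. Now either $p_1>p_2$ are the two largest letters of $p$, or $p_1$ is the smallest and $p_2$ is the largest. In both cases $p_1$ is the cyclic successor of $p_2$.

In either situation $M[p]$ is reducible. By Lemma~\ref{lem:twins}, its permutation sends $p_1$ to $p_2$ and becomes $(p_2\ \cdots\ p_r)$ when $p_1$ is erased. This completes the induction. The last assertion follows because $M(A_w)=M[w]$.
\end{proof}

\begin{prop}\label{prop:one}
There is a homeomorphism $\overline{S_w}\to Q_w$ under which the preimage of the relative interior of each face $F_c$ is the positroid cell with decorated permutation $\pi_c$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:torus} and~\ref{lem:perm}, the nonzero Pl\"ucker coordinates of any point of $S_w$ have the form $[\prod_{e\in B}t_e]_B$ with $t\in\mathbb R^N_{>0}$. By Lemma~\ref{lem:minors}, each such vector is attained by rescaling the columns of $\psi(A_w)$. Theorem~\ref{thm:moment} now gives a homeomorphism $\overline{S_w}\to Q_w$ under which the preimage of the relative interior of $F_c$ is the set of points of $\overline{S_w}$ with matroid $M_c$. Since $\overline{S_w}$ is a union of cells, this set is the entire cell of $M_c$. Its decorated permutation is $\pi_c$ by Lemma~\ref{lem:perm}.
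\end{proof}

\section{Description and Enumeration of the Cells}\label{sec:all}

Fix a path word $\nu$, which will serve as the boundary. A shuffle $v$ is \emph{$\nu$-admissible} if, whenever a high letter precedes a low letter in $v$, it also does so in $\nu$. A cut word is $\nu$-admissible if its underlying word is. Let $W_\nu$ be the set of $\nu$-admissible path words, that is, those $w$ with $A_w\ge A_\nu$ entrywise. We set
\[
K_\nu=\bigcup_{w\in W_\nu}\overline{S_w}.
\]

\begin{example}\label{ex:dyck}
Let $d=m=n$ and $\nu=1,\,2n,\,2,\,2n-1,\,\dots,\,n,\,n+1$. The ones of $A_\nu$ are the entries on and below the diagonal. So the matrices $A_w$ with $w\in W_\nu$ are the Dyck matrices, and $K_\nu=K_n$ by \cite[Theorem~3.5]{CG}. Here a high letter $j$ precedes a low letter $i$ in $\nu$ if and only if $i+j>2n+1$. For general $d$ and $m$, taking $\nu$ to be the rational Dyck path closest to the diagonal gives the positroids of \cite{Go}.
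\end{example}

\begin{lemma}\label{lem:admissible}
For a shuffle $v$, the following are equivalent:
\begin{enumerate}
\item $v$ is $\nu$-admissible;
\item the two letters of each valley of $v$ appear in the same order in $\nu$;
\item $v$ is a subword of some $w\in W_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2). If a high letter $j$ precedes a low letter $i$ in $v$, then $v$ has a valley $b\,a$ with $j\ge b$ and $a\le i$. As $\nu$ is a shuffle, this shows that (2) implies (1).

Now put $x\lhd y$ when $x$ precedes $y$ in $\nu$, except when $x$ is high and $y$ is low. This is a strict partial order on $[N]$ with minimum $1$ and maximum $d+1$, and its linear extensions are the words of $W_\nu$. If (1) holds, then $v$ is a linear extension of an induced subposet. Any such linear extension extends to one of the whole poset, which gives (3).
\end{proof}

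The next lemma controls the gluing of the polytopes $Q_w$.

\begin{lemma}\label{lem:injective}
A cut word $c$ is determined by $\pi_c$.
\end{lemma}

\begin{proof}
The letters of $c$ are those that are not idle fixed points of $\pi_c$. A piece is a cycle of $\pi_c$, so it is determined by its first letter. The first piece begins with the smallest low letter of $c$. Suppose that $v_1,\dots,v_s$ are known and that some letters of $c$ remain. If $v_s$ ends with a low letter, then $v_{s+1}$ begins with a high letter, which must be the largest remaining one. If $v_s$ ends with a high letter, then $v_{s+1}$ begins with the smallest remaining low letter.
\end{proof}

\begin{theorem}\label{thm:poset}
The map $c\mapsto\pi_c$ is an isomorphism from the set of $\nu$-admissible cut words, ordered by $\preceq$, onto the poset of cells of $K_\nu$. The cell of $\pi_c$ has dimension $\dim c$.
\end{theorem}

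\begin{proof}
By Proposition~\ref{prop:one} and Lemmas~\ref{lem:faces} and~\ref{lem:injective}, for every cut word $c$ with underlying word $v$ and every path word $w$,
\begin{equation}\label{eq:member}
\text{the cell of $\pi_c$ lies in $\overline{S_w}$}\iff\text{$v$ is a subword of $w$}.
\end{equation}
Moreover, every cell of $\overline{S_w}$ arises in this way. Lemmas~\ref{lem:admissible} and~\ref{lem:injective} now show that the map is a bijection. To compare $c$ and $c'$, choose $w\in W_\nu$ containing the underlying word of $c'$. If $c\preceq c'$, or if the cell of $\pi_c$ lies in the closure of that of $\pi_{c'}$, then $v$ is a subword of $w$, by definition or by \eqref{eq:member}. So both cut words index faces of $Q_w$, and the claims about order and dimension follow from Lemma~\ref{lem:faces} and Proposition~\ref{prop:one}.
\end{proof}

For $p\in[d]$ and $q\in[m]$, call a shuffle \emph{full of type $(p,q)$} if it consists of the $p$ largest low letters and the $q$ largest high letters, begins low, and ends high. Let $a_\nu(p,q)$ be the number of $\nu$-admissible full shuffles of type $(p,q)$.

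\begin{theorem}\label{thm:count}
Summing over the cells $\sigma$ of $K_\nu$, we have
\[
\sum_\sigma t^{\dim\sigma}=1+\sum_{p=1}^d\sum_{q=1}^m a_\nu(p,q)\,(1+t)^{p+q-1}.
\]
\end{theorem}

\begin{proof}
The empty cut word contributes $1$. Write any other underlying word as $v=L_1H_1\cdots L_sH_s$, where the $L_r$ and $H_r$ are its maximal runs of low and high letters. Put $\alpha_r=\min L_r$ and $\beta_r=\min H_r$, and set $\alpha_{s+1}=d+1$ and $\beta_0=N+1$. Let $\hat v$ be obtained by enlarging $L_r$ to $\{\alpha_r,\dots,\alpha_{r+1}-1\}$ and $H_r$ to $\{\beta_r,\dots,\beta_{r-1}-1\}$ for every $r$. Then $\hat v$ is full. Both $v$ and $\hat v$ have the valleys $\beta_r\,\alpha_{r+1}$ for $1\le r<s$, so by Lemma~\ref{lem:admissible} one is $\nu$-admissible if and only if the other is.

Fix a full shuffle $u$ of type $(p,q)$ with $2s$ runs. The words $v$ with $\hat v=u$ are obtained by keeping the $2s$ run minima and any subset of the other $p+q-2s$ letters. Each such $v$ has $2s-1$ peaks and valleys in total, any subset of which may be left unbarred. The dimension of the resulting cut word is the sum of the sizes of these two subsets. Hence $u$ contributes $(1+t)^{p+q-2s}(1+t)^{2s-1}=(1+t)^{p+q-1}$.
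\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $\nu$ as in Example~\ref{ex:dyck}. Conditions (1)--(3) say that $v_1|\cdots|v_k$ is a $\nu$-admissible cut word. By Theorems~\ref{thm:poset} and~\ref{thm:count}, it only remains to compute $a_\nu(p,q)$.

Prepend $1,\dots,n-p$ to a full shuffle of type $(p,q)$, and read low letters as up steps and high letters as down steps. Admissibility means that this path never goes below height $0$. The first and last letters of the full shuffle are prescribed. The $p+q-2$ letters between them form a path with $p-1$ up steps from height $n-p+1$ to height $n-q+1\ge1$. By reflection, those paths that touch height $-1$ correspond to the paths of the same length from $-(n-p+3)$ to $n-q+1$, and these have $n+1$ up steps. Therefore $a_\nu(p,q)=\binom{p+q-2}{p-1}-\binom{p+q-2}{n+1}$.
\end{proof}

\begin{example}
The complex $K_3$ has $19,66,100,78,31,5$ cells of dimensions $0,\dots,5$. The total numbers of cells of $K_1,K_2,K_3,K_4$ are $3,27,299,3563$.
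\end{example}

\section{The Topology of the Complex}\label{sec:topology}

By Proposition~\ref{prop:one}, $K_\nu$ is a pure regular CW complex of dimension $N-1$. An ordering $\sigma_1,\sigma_2,\dots$ of the maximal cells of a pure regular CW complex is a \emph{shelling} \cite{Bj} if the dimension is zero, or if $\partial\sigma_1$ has a shelling and the following holds for each $i>1$: the intersection of $\partial\sigma_i$ with the union of the earlier closed cells is pure of codimension one, and its maximal cells come first in some shelling of $\partial\sigma_i$.

We use a consequence of the Bruggesser--Mani theorem \cite[Section~8.2]{Zi}: the facets of a polytope that contain a given nonempty proper face come first in some shelling of its boundary.

\begin{theorem}\label{thm:shell}
Any ordering of $W_\nu$ in which the number of ones of $A_w$ weakly decreases is a shelling of $K_\nu$. Moreover, $K_\nu$ is contractible.
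\end{theorem}

\begin{proof}
The first word is that of the all-ones matrix, and it is the only path word without valleys. Let $w$ be a later word, and let $X\neq\emptyset$ be the set of letters adjacent to its valleys. Note that $1,d+1\notin X$. For $Y\subseteq X$, let $w-Y$ be the cut word without bars obtained by erasing $Y$ from $w$. Identify $\overline{S_w}$ with $Q_w$. We claim that
\begin{equation}\label{eq:shell}
\overline{S_w}\cap\bigcup_{w'\text{ earlier}}\overline{S_{w'}}=\bigcup_{x\in X}F_{w-\{x\}}.
\end{equation}

Let $x\in X$. Interchanging the two letters of the valley adjacent to $x$ gives a word $w'\in W_\nu$ whose matrix has one more entry equal to $1$. So $w'$ is earlier than $w$, and it contains $w-\{x\}$ as a subword. By \eqref{eq:member}, this proves one inclusion.

Conversely, let the cell of $\pi_c$ lie in $\overline{S_w}\cap\overline{S_{w'}}$ with $w'$ earlier. By \eqref{eq:member}, its underlying word $v$ is a subword of both $w$ and $w'$. If $v$ contained all of $X$, then $w$ would be $w'$-admissible by Lemma~\ref{lem:admissible}, and so $A_w\ge A_{w'}$. This is impossible, since $A_{w'}\ne A_w$ has at least as many ones as $A_w$. Hence $v$ omits some $x\in X$, and $c\preceq w-\{x\}$. This proves \eqref{eq:shell}.

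Next consider the proper face $G=F_{w-X}$. The cut word $w-X$ has no bars and contains the first and last letters of $w$. So any cut word $c$ with $F_c\supseteq G$ has no bars either. It follows that the facets of $Q_w$ containing $G$ are exactly the $F_{w-\{x\}}$ with $x\in X$. By \eqref{eq:shell} and the Bruggesser--Mani theorem, our ordering is a shelling.

Finally, the right side of \eqref{eq:shell} is star-shaped about any point of $G$, hence contractible. A union of two contractible subcomplexes with contractible intersection is contractible. Adding the maximal cells one at a time, we conclude that $K_\nu$ is contractible.
\end{proof}

Theorems~\ref{thm:poset} and~\ref{thm:shell} prove Theorem~\ref{thm:intro}. We note that $K_n$ is not a ball for $n\ge3$: by \eqref{eq:member}, the codimension-one cell of the word $1,\dots,n-1,2n,\dots,n+1$ lies in the closures of $n$ maximal cells.

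\section{Positroids from Arbitrary Binary Matrices}\label{sec:binary}

We now drop every assumption on the position of the zeros. A word \emph{avoids} a pattern if none of its subwords is in the same relative order as the pattern.

\begin{theorem}\label{thm:binary}
The map $A\mapsto\pi_{M(A)}$ is a bijection from the totally nonnegative $d\times m$ binary matrices onto the decorated permutations of $[N]$ such that
\begin{enumerate}
\item the set of weak excedances is $[d]$;
\item the cycles form a noncrossing partition of $[N]$;
\item each cycle, written from its least element, avoids $2413$ and $3142$.
\end{enumerate}
The number of $N$-cycles among them is the coefficient of $z^{2d-2}$ in $(1+z+z^2)^{N-2}$.
\end{theorem}

The first lemma is essentially \cite[Proposition~12.4]{PSW} in the language of matroids. We include a short proof.

\begin{lemma}\label{lem:separable}
A positroid is reducible if and only if its decorated permutation satisfies (2) and (3). In this case its cycles are its connected components.
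\end{lemma}

\begin{proof}
Assume (2) and (3). By (2), some cycle occupies an interval of the ground set. If it is a fixed point, remove it. Otherwise recall that a permutation of length at least two avoiding $2413$ and $3142$ is a direct or skew sum of shorter such permutations \cite{BBL}. So, by induction, it has two adjacent entries with consecutive values. Remove the larger of the two using Lemma~\ref{lem:twins}. Conditions (2) and (3) persist, and reducibility follows by induction.

For the converse, call five letters $x_1<\dots<x_5$ of one cycle a \emph{pentagram} if the cycle visits them in the cyclic order $(x_1\,x_3\,x_5\,x_2\,x_4)$ or its reverse. A violation of (3), together with the least letter of its cycle, is a pentagram. So it suffices to show that the steps building a reducible matroid create no pentagram and no crossing quadruple. This is clear when a fixed point is added. Otherwise, by Lemma~\ref{lem:twins}, the new letter $x$ is adjacent to an old letter $y$ both in the cyclic order of the ground set and in their common cycle. Neither a pentagram nor a crossing quadruple can contain two such letters. If one contained $x$ but not $y$, then replacing $x$ by $y$ would give one that existed before. Since $x$ joins both the cycle and the component of $y$, the last assertion also follows by induction.
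\end{proof}

In the rest of this section, $a_{ij}$ is the entry of $A$ in the $i$-th row from the top and the $j$-th column from the left. If $A$ is binary and totally nonnegative, its $2\times2$ minors give
\begin{equation}\label{eq:rule}
i<i',\quad j<j',\quad a_{ij'}=a_{i'j}=1\quad\Longrightarrow\quad a_{ij}=a_{i'j'}=1.
\end{equation}
In addition, $A$ has no submatrix equal to
\[
\Phi=\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix},
\]
because $\det\Phi=-1$ (compare \cite{BK}).

\begin{lemma}\label{lem:corner}
Let $A$ be a totally nonnegative binary matrix with no zero row or column. Then $a_{11}=1$. Moreover, either the first row or the first column is $(1,0,\dots,0)$, or the first two rows or the first two columns are equal.
\end{lemma}

\begin{proof}
The first row and the first column are nonzero, so $a_{11}=1$ by \eqref{eq:rule}. Suppose that none of the four alternatives holds. Then $a_{1j}=1$ for some $j\ge2$. As the second column is nonzero, \eqref{eq:rule} gives $a_{12}=1$. Similarly $a_{21}=1$, and hence $a_{22}=1$. The first two rows differ in some column $j\ge3$, and since $a_{21}=1$, rule \eqref{eq:rule} forces $(a_{1j},a_{2j})=(0,1)$. Likewise $(a_{i1},a_{i2})=(0,1)$ for some $i\ge3$. Then $a_{ij}=1$ by \eqref{eq:rule}, so rows $1,2,i$ and columns $1,2,j$ form $\Phi$, a contradiction.
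\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Let $A$ be binary and totally nonnegative. A zero row gives a coloop of $M(A)$, and a zero column gives a loop. If there are none, Lemma~\ref{lem:corner} shows that $\{d,d+1\}$ or $\{d-1,d\}$ is a cocircuit, or that $\{d,d+1\}$ or $\{d+1,d+2\}$ is a circuit. Remove the zero line, the first row, or the first column, accordingly. By induction $M(A)$ is reducible, the case of a matrix with no rows or no columns being trivial. So (2) and (3) hold by Lemma~\ref{lem:separable}, and (1) holds because $[d]$ is a basis. The map is injective because $M(A)$ determines which entries of $A$ vanish.

Conversely, let $\pi$ satisfy (1)--(3). Its positroid is reducible and has $[d]$ as a basis. By Lemma~\ref{lem:torus}, rescaling columns produces a point of its cell whose nonzero Pl\"ucker coordinates are all equal. This point is the row space of a matrix $\psi(A)$, and every minor of $A$ is then $0$ or $1$. This proves surjectivity.

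By Lemma~\ref{lem:separable}, the permutation is an $N$-cycle if and only if $M(A)$ is connected. Equivalently, the bipartite graph on the rows and columns of $A$, with edges at the ones, is connected. Let $\mathcal G$ be the set of these connected matrices, of all sizes $d,m\ge1$, and let $G=\sum_{A\in\mathcal G}x^dy^m$. Let $R$ repeat the first row, let $R'$ prepend the row $(1,0,\dots,0)$, and let $C$ and $C'$ be the analogous operations on columns. Each is an injective map from $\mathcal G$ to itself. By Lemma~\ref{lem:corner}, the union of their images is $\mathcal G\setminus\{(1)\}$.

The members of $\mathcal G$ with first row $(1,0,\dots,0)$ are $(1)$ and those in $R'\mathcal G$, so they have generating function $xy+xG$. Applying $R$ to them gives $R\mathcal G\cap R'\mathcal G$. Hence $R\mathcal G\cup R'\mathcal G$ has generating function $2xG-x(xy+xG)$, and symmetrically for columns. The intersections $R\mathcal G\cap C'\mathcal G$ and $R'\mathcal G\cap C\mathcal G$ are empty, as one sees from the entries $a_{21}$ and $a_{12}$. The intersection $R'\mathcal G\cap C'\mathcal G$ is empty by connectivity, and $R\mathcal G\cap C\mathcal G=RC\mathcal G$. Therefore
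\[
G=xy+\big(2xG-x^2y-x^2G\big)+\big(2yG-xy^2-y^2G\big)-xyG.
\]
Solving for $G$ and substituting $x=a^2$ and $y=b^2$, we obtain
\[
\frac{G}{xy}=\frac{1-x-y}{(1-x-y)^2-xy}
=\frac12\left(\frac1{1-a^2-ab-b^2}+\frac1{1-a^2+ab-b^2}\right).
\]
So the coefficient of $x^dy^m$ in $G$ is that of $a^{2d-2}b^{2m-2}$ in $(a^2+ab+b^2)^{N-2}$.
\end{proof}

Theorem~\ref{thm:binary} suggests a larger complex, in which $K_\nu$ is a subcomplex of full dimension.

\begin{prob}
Consider the cells indexed by the $N$-cycles of Theorem~\ref{thm:binary}. Is the union of their closures shellable, and how many cells of each dimension does it have?
\end{prob}

\section{Positroids from Arbitrary Posets}\label{sec:posets}

The antiadjacency matrix $A$ of a poset $P$ on $[n]$ has $a_{ij}=0$ if $i<_Pj$, and $a_{ij}=1$ otherwise. The matroid $M(A)$ makes sense for every poset and every labeling. We close by showing that, up to isomorphism, no further positroids arise in this way.

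\begin{prop}
The following are equivalent:
\begin{enumerate}
\item $M(A)$ is isomorphic to a positroid;
\item $P$ is $({\bf 2}+{\bf 2})$-free;
\item $M(A)$ is isomorphic to a unit interval positroid.
\end{enumerate}
\end{prop}

\begin{proof}
Permuting the rows or the columns of $A$ does not change the isomorphism class of $M(A)$. Suppose that $a<_Pb$ and $a'<_Pb'$ form an induced ${\bf 2}+{\bf 2}$. Then rows $a,b,a'$ and columns $b',a,b$, in these orders, form $\Phi$. The columns of $(I_3\mid\Phi)$ are the six positive roots of type $A_3$ in the basis of simple roots. So $M(A)$ has a minor isomorphic to the cycle matroid of the complete graph on four vertices. This matroid is not a positroid under any ordering (see, e.g., \cite[Example~2.10]{BW}). Hence (1) implies (2).

If (2) holds, then the sets $\{j\mid i<_Pj\}$ are totally ordered by inclusion. So we may permute the rows and columns of $A$ until its zeros form a Young diagram in the upper-right corner. The original diagonal supplies $n$ ones in distinct rows and columns. If the new $(k,k)$ entry were zero, then $k$ of these ones would lie in the first $k-1$ columns, which is impossible. The new matrix is thus a Dyck matrix, and (3) follows. Finally, (3) clearly implies (1).
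\end{proof}

\begin{thebibliography}{99}

\bibitem{AJK} S. An, J. Jung, and S. Kim, \emph{Facial structures of lattice path matroid polytopes}, arXiv:1701.00362.

\bibitem{ARW} F. Ardila, F. Rinc\'on, and L. Williams, \emph{Positroids and non-crossing partitions}, Trans. Amer. Math. Soc. \textbf{368} (2016), 337--363.

\bibitem{Bj} A. Bj\"orner, \emph{Posets, regular CW complexes and Bruhat order}, European J. Combin. \textbf{5} (1984), 7--16.

\bibitem{BW} J. Boretsky and Z. Walsh, \emph{Excluding a line from positroids}, arXiv:2512.14939.

\bibitem{BBL} P. Bose, J. F. Buss, and A. Lubiw, \emph{Pattern matching for permutations}, Inform. Process. Lett. \textbf{65} (1998), 277--283.

\bibitem{BK} R. A. Brualdi and S. Kirkland, \emph{Totally nonnegative $(0,1)$-matrices}, Linear Algebra Appl. \textbf{432} (2010), 1650--1662.

\bibitem{CG} A. Chavez and F. Gotti, \emph{Dyck paths and positroids from unit interval orders}, arXiv:1611.09279.

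\bibitem{EHH} S. Elizalde, P. Hanlon, and P. Hersh, \emph{Complexes of pattern-avoiding injective words}, arXiv:2610.07303.

\bibitem{Fu} W. Fulton, \emph{Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem{GLL} T. Gonzales, T. Le, and C. Lowen, \emph{A quasisymmetric analog of Grassmannian Schubert varieties}, arXiv:2609.30257.

\bibitem{Go} F. Gotti, \emph{Positroids induced by rational Dyck paths}, arXiv:1706.09921.

\bibitem{JW} J. Jonsson and V. Welker, \emph{Complexes of injective words and their commutation classes}, Pacific J. Math. \textbf{243} (2009), 313--329.

\bibitem{KMR} K. Knauer, L. Mart\'inez-Sandoval, and J. L. Ram\'irez Alfons\'in, \emph{On lattice path matroid polytopes: integer points and Ehrhart polynomial}, arXiv:1701.05529.

\bibitem{MW} R. Moerman and L. K. Williams, \emph{Grass(mannian) trees and forests: variations of the exponential formula, with applications to the momentum amplituhedron}, arXiv:2112.02061.

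\bibitem{PSW} M. Parisi, M. Sherman-Bennett, and L. Williams, \emph{The $m=2$ amplituhedron and the hypersimplex: signs, clusters, triangulations, Eulerian numbers}, arXiv:2104.08254.

\bibitem{Po} A. Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem{Qu} J. Quail, \emph{Ternary and quaternary positroids}, arXiv:2403.06956.

\bibitem{QR} J. Quail and P. Rombach, \emph{Positroid envelopes and graphic positroids}, arXiv:2402.17841.

\bibitem{SR} M. Skandera and B. Reed, \emph{Total nonnegativity and $(3+1)$-free posets}, J. Combin. Theory Ser. A \textbf{103} (2003), 237--256.

\bibitem{So} F. Sottile, \emph{Toric ideals, real toric varieties, and the moment map}, Contemp. Math. \textbf{334} (2003), 225--240.

\bibitem{St} R. P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986), 9--23.

\bibitem{Zi} G. M. Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.

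\end{thebibliography}

\end{document}
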